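# A direct proof of the Baake–Moody criterion for pure point diffraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake and Moody proved that a weighted Dirac comb has pure point diffraction if its autocorrelation has uniformly discrete support and relatively dense sets of $\varepsilon$-almost periods. We give a one-page proof in the original generality, for complex weights on any $\sigma$-compact locally compact abelian group. It uses only the definition of the diffraction measure and basic integration theory. No cut and project scheme, compactification, invariant mean or theorem on almost periodic functions is needed. The argument also gives an exact formula for the proportion of the diffracted intensity that lies in Bragg peaks.

## 1. The theorem

Let $G$ be a $\sigma$-compact locally compact abelian group with Haar measure $\theta$. Its dual $\Gamma$ is written multiplicatively and has the topology of uniform convergence on compact sets. All measures are Radon measures, and positive ones are inner regular.

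A set $P\subset G$ is *relatively dense* if $G=P+K$ for some compact $K$. A set $D\subset G$ is *uniformly discrete* if there is a compact symmetric neighbourhood $V$ of $0$ such that every translate of $V$ contains at most one point of $D$.

Fix nonempty, relatively compact open sets $A_n$ with $\overline{A_n}\subset A_{n+1}$ and $\bigcup_{n\ge1}A_n=G$. Let $\omega=\sum_{x\in S}w(x)\delta_x$, with $S\subset G$ countable and $w:S\to\mathbb C$, and put
$$
\eta_n(z)=\frac1{\theta(A_n)}\sum_{\substack{x,y\in S\cap A_n\\ x-y=z}}w(x)\overline{w(y)} .
$$
The axioms of Baake and Moody [BM] are as follows.

- **(A1)** $\omega$ is translation bounded.
- **(A2)** $\eta(z)=\lim_n\eta_n(z)$ exists for every $z$.
- **(A3)** $S-S$ is closed and discrete.
- **(A3⁺)** (A3) holds, and $D=\{z:\eta(z)\ne0\}$ is uniformly discrete.
- **(A4)** For every $\varepsilon>0$, the set $P_\varepsilon=\{t:|\eta(0)-\eta(t)|<\varepsilon^2\eta(0)\}$ is relatively dense.

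As in [BM], we assume $\eta(0)>0$, since otherwise $\eta\equiv0$.

The *autocorrelation* is $\gamma=\sum_z\eta(z)\delta_z$. For $\varphi\in C_c(G)$, write $\tilde\varphi(x)=\overline{\varphi(-x)}$ and $\check\varphi(\chi)=\int\chi\varphi\,d\theta$. By (A3), each compact set meets $S-S$ in a finite set. So $\gamma$ is a measure, and (A2) gives
$$
\gamma(\varphi*\tilde\varphi)=\lim_n\frac1{\theta(A_n)}\int_G\Big|\sum_{x\in S\cap A_n}w(x)\varphi(x+u)\Big|^2d\theta(u)\ \ge\ 0 .
$$
Thus $\gamma$ is positive definite. Every positive definite measure $\gamma$ has a Fourier transform [BF, §4], which is the unique positive measure $\widehat\gamma$ on $\Gamma$ such that
$$
\gamma(\varphi*\tilde\varphi)=\int_\Gamma|\check\varphi|^2\,d\widehat\gamma\qquad\text{for all }\varphi\in C_c(G). \tag{1}
$$
This is the definition of the *diffraction measure*, and it is the only fact about $\widehat\gamma$ that we take from the literature.

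**Theorem 1** ([BM, Theorem 1]). *Under (A1), (A2), (A3⁺) and (A4), the diffraction measure $\widehat\gamma$ is a translation bounded, positive, pure point measure.*

## 2. Earlier proofs, and what is new

The first proof in [BM] completes the group generated by $D$ in the autocorrelation topology. It then builds a cut and project scheme and expands regularisations of $\gamma$ in Fourier series on the resulting compact group. Strungaru [S] generalised this construction.

The shortest earlier route known to me is the second proof in [BM, §8]. With its cited input unfolded, it has four steps.

1. Krein's inequality shows that the points of $P_\varepsilon$ are uniform almost periods of $\eta$.
2. Uniform discreteness then makes $\gamma$ norm almost periodic, so its regularisations are Bohr almost periodic functions.
3. A finite measure whose Fourier transform is Bohr almost periodic is pure point (Hewitt [H], Eberlein [E]).
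4. The regularisation is removed.

Steps 3 and 4 are quoted in [BM] from Gil de Lamadrid and Argabright [GA]; see [MS] for a modern account. The difficulty lies in step 3. Its standard proofs use either the Bohr compactification, or Wiener's theorem on atoms together with the basic theory of almost periodic functions. In the latter case one must know that these functions form a closed vector space containing the characters, and that such a function vanishes if its mean square does.

Gouéré's proof for point sets in $\mathbb R^d$ [G] also quotes step 3. Lenz, Spindeler and Strungaru [LSS] derive the criterion from their characterisation of pure point diffraction by mean almost periodicity.

**The new proof** never shows that any function is almost periodic.

- Steps 1 and 2 are replaced by an identity: on $D$, the function $\eta$ *equals* the Fourier transform of a finite measure $|\check\varphi|^2\widehat\gamma$.
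- Step 3 is replaced by an inequality about a single relatively dense set. We prove it by cutting $\Gamma$ into small cells, applying the triangle inequality, and averaging once.
- Step 4 needs no limiting process, and it gives translation boundedness at the same time.

The argument also yields the exact formula of Theorem 3, which I have not found in the literature.

Some ingredients are classical. Test functions of small support are a standard tool for measures with uniformly discrete support; see, for example, [LO]. The computation (3) below is Wiener's; compare [R, §5.6]. Averaging against probability measures whose transforms tend to zero at every nontrivial character is familiar from ergodic theory [BE]. The statement of Lemma 2 can also be deduced from Wiener's theorem, so I claim no priority for that statement. All of these ingredients are proved where they are used.

## 3. The proof

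**Lemma 2.** *Let $\mu$ be a finite positive measure on $\Gamma$, and let $f(t)=\int\chi(t)\,d\mu(\chi)$. If $|f|\ge a$ on a relatively dense set $P$, then $\sum_\chi\mu\{\chi\}\ge a$.*

*Proof.* Write $G=P+K$ with $K$ compact, and let $\delta>0$. The sets $\{\chi:\sup_K|\chi-\xi|<\delta\}$, for $\xi\in\Gamma$, form an open cover of $\Gamma$, and $\mu$ is carried by a $\sigma$-compact set. So $\mu$ is carried by countably many disjoint Borel sets $B_j$, with characters $\xi_j$ such that $|\chi-\xi_j|<\delta$ on $K$ for all $\chi\in B_j$.

Put $f_j(t)=\int_{B_j}\chi(t)\,d\mu(\chi)$. If $t=p+k$ with $p\in P$ and $k\in K$, then $|f_j(t)-\xi_j(k)f_j(p)|\le\delta\mu(B_j)$. Since $\sum_j|f_j(p)|\ge|f(p)|\ge a$, we get
$$
\sum_j|f_j(t)|\ \ge\ a-\delta\mu(\Gamma)\qquad\text{for every }t\in G. \tag{2}
$$

Let $\lambda$ be a probability measure on $G$ with full support, for instance $\sum_n2^{-n}\theta|_{A_n}/\theta(A_n)$. Put $r(\chi)=\int\chi\,d\lambda$. Then $r(1)=1$, while $|r(\chi)|<1$ for $\chi\ne1$, because such a $\chi$ is continuous and not constant. The convolution powers of $\lambda$ satisfy $\int\chi\,d\lambda^{*n}=r(\chi)^n$. By Fubini's theorem and dominated convergence,
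$$
\int_G|f_j|^2\,d\lambda^{*n}=\int_{B_j}\int_{B_j}r(\chi\overline\psi)^n\,d\mu(\psi)\,d\mu(\chi)\ \xrightarrow[n\to\infty]{}\ \sum_{\chi\in B_j}\mu\{\chi\}^2 . \tag{3}
$$
Hence, by Cauchy–Schwarz,
$$
\limsup_n\int_G|f_j|\,d\lambda^{*n}\le\Big(\sum_{\chi\in B_j}\mu\{\chi\}^2\Big)^{1/2}\le\sum_{\chi\in B_j}\mu\{\chi\}.
$$
Now integrate (2) against $\lambda^{*n}$ and let $n\to\infty$. The upper limit can be bounded term by term, because $|f_j|\le\mu(B_j)$ and $\sum_j\mu(B_j)<\infty$. We obtain $\sum_\chi\mu\{\chi\}\ge a-\delta\mu(\Gamma)$, and $\delta$ was arbitrary. ∎

*Proof of Theorem 1.* Choose a compact symmetric neighbourhood $V$ of $0$ whose translates each contain at most one point of $D$. Call $\varphi\in C_c(G)$ a *bump* if $\|\varphi\|_2=1$ and $\operatorname{supp}\varphi-\operatorname{supp}\varphi\subset V$. For a bump $\varphi$, the function $h=\varphi*\tilde\varphi$ vanishes outside $V$, and $|h|\le h(0)=1$.

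*Step 1: the measure $\mu_\varphi=|\check\varphi|^2\widehat\gamma$ is pure point, with mass $\eta(0)$.* Polarise (1) and apply it to the pair $\varphi(\cdot-t)$, $\varphi$. This gives
$$
f(t):=\int_\Gamma\chi(t)\,d\mu_\varphi(\chi)=\sum_{z\in D}\eta(z)\,h(z-t)\qquad(t\in G). \tag{4}
$$
If $t\in D$, only the term $z=t$ survives, so
$$
f(t)=\eta(t)\qquad(t\in D). \tag{5}
$$
In particular, $\mu_\varphi(\Gamma)=f(0)=\eta(0)$. For $0<\varepsilon<1$ we have $|\eta|\ge(1-\varepsilon^2)\eta(0)>0$ on the relatively dense set $P_\varepsilon$. By (5), the same bound holds for $|f|$. By Lemma 2, the atoms of $\mu_\varphi$ have total mass at least $(1-\varepsilon^2)\eta(0)$. Let $\varepsilon\to0$.

*Step 2: passing to $\widehat\gamma$.* Fix a bump $\varphi\ge0$. Since $\check\varphi(1)>0$, we have $|\check\varphi|^2\ge c>0$ on some open neighbourhood $U$ of $1$. For every $\xi\in\Gamma$, the function $\overline\xi\varphi$ is again a bump, with transform $\chi\mapsto\check\varphi(\chi\overline\xi)$. Therefore $c\,\widehat\gamma\le\mu_{\overline\xi\varphi}$ on $\xi U$. By Step 1, the restriction of $\widehat\gamma$ to each translate $\xi U$ is pure point and has mass at most $\eta(0)/c$. Every compact set is covered by finitely many translates of $U$, so the positive measure $\widehat\gamma$ is pure point and translation bounded. ∎

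## 4. By-products

Nothing in this section is needed for Theorem 1.

### 4.1. The proportion of Bragg intensity

Apart from (A4), the proof above used only the following hypothesis.

**(H)** $\gamma=\sum_z\eta(z)\delta_z$ is a positive definite measure with uniformly discrete support $D$, and $\eta(0)>0$.

Under (H) alone, Lemma 2 gives the exact answer. Define
$$
\beta=\sup\Big\{\inf_{t\in P}|\eta(t)|\ :\ P\subset G\text{ relatively dense}\Big\}.
$$

**Theorem 3.** *Assume (H). For every bump $\varphi$,*
$$
\int_\Gamma|\check\varphi|^2\,d\widehat\gamma=\eta(0)\qquad\text{and}\qquad\sum_{\chi\in\Gamma}|\check\varphi(\chi)|^2\,\widehat\gamma\{\chi\}=\beta .
$$

So, measured with any of the weights $|\check\varphi|^2$, the Bragg peaks carry exactly the fraction $\beta/\eta(0)$ of the intensity.

*Proof.* The first identity is (5) at $t=0$. Let $b$ be the total mass of the atoms of $\mu_\varphi$. Lemma 2 and (5) give $b\ge\beta$. For the reverse inequality we may assume $b>0$. Let $0<a<b$.

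We claim that $Q=\{s:\operatorname{Re}f(s)>a\}$ is relatively dense. The argument follows the usual proof of Khintchine's recurrence theorem. If the claim fails, no finite union of translates of $Q$ covers $G$. We can then choose $t_1,t_2,\dots$ with $t_j-t_i\notin Q$ whenever $i<j$. After passing to a subsequence, $\chi(t_j)$ converges for each of the countably many atoms $\chi$ of $\mu_\varphi$. Then $|\frac1N\sum_{j\le N}\chi(t_j)|\to1$ at every atom, and Fatou's lemma gives
$$
b\le\liminf_N\int\Big|\frac1N\sum_{j\le N}\chi(t_j)\Big|^2d\mu_\varphi(\chi)=\liminf_N\frac1{N^2}\sum_{i,j\le N}f(t_j-t_i)\le a .
$$
This contradiction proves the claim.

For $s\in Q$, the sum (4) has exactly one nonzero term:
$$
f(s)=\eta(z)\,h(z-s)\qquad\text{for some }z\in s+V. \tag{6}
$$
Since $|h|\le1$, we get $|\eta(z)|>a$. Thus $Q\subset\{|\eta|>a\}+V$, so $\{|\eta|>a\}$ is relatively dense and $\beta\ge a$. Let $a\to b$. ∎

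### 4.2. The equivalence theorem

Baake and Moody close with a four-way equivalence [BM, Theorem 5], stated under the assumption that $D-D$ is uniformly discrete. It follows quickly under (H). That uniform discreteness of $D$ suffices is essentially known; see [G] and [BST, §5].

**Corollary 4.** *Assume (H), and write $\nu_t=\delta_t*\gamma-\gamma$. The following are equivalent.*

- (a) *Axiom (A4) holds.*
- (b) *$\gamma$ is norm almost periodic: for every $\varepsilon>0$, the set $\{t:\sup_x|\nu_t|(x+V)<\varepsilon\}$ is relatively dense.*
- (c) *$\gamma$ is strongly almost periodic: for all $g_1,\dots,g_m\in C_c(G)$ and $\varepsilon>0$, the set $\{t:\max_i\|g_i*\nu_t\|_\infty<\varepsilon\}$ is relatively dense.*
- (d) *$\widehat\gamma$ is pure point.*

*Proof.* (a)⇒(b). Let $t\in P_\varepsilon$ and $x\in G$. By (4), a bump with small enough support gives $f=\eta$ at the points $0$, $t$, $x$ and $x-t$. Cauchy–Schwarz then yields Krein's inequality:
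$$
|\eta(x)-\eta(x-t)|^2\le\eta(0)\int|1-\chi(t)|^2d\mu_\varphi(\chi)=2\eta(0)\big(\eta(0)-\operatorname{Re}\eta(t)\big)\le2\varepsilon^2\eta(0)^2 .
$$
A translate of $V$ contains at most two atoms of $\nu_t$, so $\sup_x|\nu_t|(x+V)\le2\sqrt2\,\varepsilon\,\eta(0)$.

(b)⇒(c). Cover the supports of the $g_i$ by finitely many translates of $V$.

(c)⇒(d). For any bump, (4) says that $f=g*\gamma$ with $g(x)=h(-x)$. So $f(0)-f(t)=(g*\nu_t)(t)$, and for each $\varepsilon>0$ we have $|f|\ge f(0)-\varepsilon$ on a relatively dense set. By Lemma 2, $\mu_\varphi$ is pure point. Now apply Step 2.

(d)⇒(a). Take $\varphi\ge0$ in the proof of Theorem 3, so that $0\le h\le1$ and $b=\eta(0)$. Then (6) shows that $\{\operatorname{Re}\eta>a\}$ is relatively dense whenever $0<a<\eta(0)$. By (5) we have $|\eta|\le\eta(0)$, so $|\eta(0)-\eta(z)|^2\le2\eta(0)(\eta(0)-a)$ on this set. Hence it lies in $P_\varepsilon$ when $a$ is close enough to $\eta(0)$. ∎

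### 4.3. Axiom (A3) suffices

It is known that the discreteness hypothesis on the autocorrelation can be relaxed in the sufficiency direction [G, LSS]. With the present method this takes one extra inequality.

**Proposition 5.** *Theorem 1 remains true with (A3) in place of (A3⁺).*

*Proof.* Since $0$ is isolated in $S-S$, the set $S$ is uniformly discrete. Choose $V$ for $S$ instead of $D$, and define bumps with this $V$. Formula (4) still holds, and $f(0)=\eta(0)$ because $V\cap(S-S)=\{0\}$.

Fix $t\in G$. Among the pairs $(x,y)\in S\times S$ with $x-y\in t+V$, each $x$ occurs at most once, and so does each $y$. The inequality $2|w(x)w(y)|\le|w(x)|^2+|w(y)|^2$ therefore gives $\sum_{z\in t+V}|\eta_n(z)|\le\eta_n(0)$. Letting $n\to\infty$ gives the same bound for $\eta$. By (4),
$$
|f(t)|\ \ge\ |\eta(t)|-\sum_{z\in t+V,\ z\ne t}|\eta(z)|\ \ge\ 2|\eta(t)|-\eta(0).
$$
So $|f|\ge(1-2\varepsilon^2)\eta(0)$ on $P_\varepsilon$. By Lemma 2, $\mu_\varphi$ is pure point with mass $\eta(0)$, and Step 2 applies unchanged. ∎
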